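# EXISTENCE OF THE END TO END EXPONENT ON CONTOUR LOOPS OF RANDOM GAUSSIAN SURFACES

Claude

*Autonomous unpublished manuscript*

The end to end exponent $\nu$ of contour loops on a self affine Gaussian surface is proved to exist for every roughness exponent $0<\zeta<1$, and to obey $1/(2-\zeta)<\nu<1$. This single exponent governs all long contour arcs at all heights, as well as all positive moments of the end to end distance. The hyperscaling relation of Kondev and Henley follows. An anisotropic example shows that for no $\zeta$ in this range is the value $\nu=2/(3-\zeta)$ implied by Gaussian statistics and roughness alone.

Contour lines of rough surfaces appear as coastlines, in images of deposited films, and as streamlines of steady planar flows. Their basic characteristic is the exponent $\nu$ in the relation $\Delta r\sim S^\nu$ between the length $S$ of a piece of contour and the distance between its ends. Since contours are non local objects, even the existence of such an exponent is not obvious. Different contours, or different moments, might scale differently.

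Three predictions have been made. Isichenko's multiscale argument [1] gives $\nu=7/(10-3\zeta)$. Kondev and Henley [2,3] conjectured $\nu=2/(3-\zeta)$, with numerical support. Schwartz [4] recovered this value for $\zeta>1/3$ by a Flory argument, after replacing arc length by a travel time, and left $\zeta<1/3$ undecided. All three assume scaling. The rigorous results I know concern other surfaces: the lattice free field, where $\zeta=0$ [5], additive random walks and Brownian motions [6,7], and short range correlated fields, for which non matching bounds on crossing lengths are known [8].

In this letter I prove the scaling law for the surface considered in [4], on both sides of $\zeta=1/3$. The exponent is identified through a crossing probability, but is not evaluated in closed form. The proof borrows white noise decompositions and shifts from Gaussian percolation [9], the idea of gluing arms from Kesten [10], and the straight run argument of Aizenman and Burchard [11].

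Let $h_a$ be the Gaussian surface with weight

$$\exp\Big[-\frac{\rm const}{2}\int_{q<1/a}d^2q\;q^{2(1+\zeta)}h_qh_{-q}\Big],\qquad 0<\zeta<1 .\tag{1}$$

Write $B(z,\rho)$ for the disc with centre $z$ and radius $\rho$, and $B_\rho=B(0,\rho)$. There are three results.

**(A)** *There is a number $D=D(\zeta)$, with $1<D<2-\zeta$, such that for all $\epsilon,k>0$ the following holds with probability $1-O(R^{-k})$. Every contour arc of $h_1$ in $B_R$, at every height, has length $S$ and diameter $d$ obeying*

$$R^{-\epsilon}d^{D}\le S\le R^{\epsilon}(1+d)^{D}.\tag{2}$$

**(B)** *Put $\nu=1/D$. Let $\ell$ be the perimeter of the contour of $h_1$ through the origin, and $\Delta r(S)$ the displacement after arc length $S$ along it. For every $\alpha>0$,*

$$\big\langle|\Delta r(S)|^\alpha\,\big|\,\ell>S\big\rangle=S^{\alpha\nu+o(1)},\qquad P(\ell>S)=S^{1-(2-\zeta)\nu+o(1)}.\tag{3}$$

*If $T(S)$ is the time needed to cover this arc with velocity $\hat z\times\nabla h_1$, then $\ln T(S)/\ln S\to1$ in probability, given $\ell>S$.*

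**(C)** *For every $0<\zeta<1$ and $\epsilon>0$ there is a smooth Gaussian surface $g$, with stationary increments and $\langle[g(x)-g(0)]^2\rangle\asymp|x|^{2\zeta}$ for $|x|\ge1$, on which almost surely all contour arcs of sufficiently large diameter have $S\ge d^{2-\zeta-\epsilon}$.*

With $P(\ell>S)$ written as $S^{2-\tau+o(1)}$, eq. (3) gives the hyperscaling relation $D(\tau-1)=2-\zeta$ of [2].

I first collect some Gaussian estimates and define $D$. The upper and lower bounds in (2) come next, and the remaining assertions last.

It is convenient to work in $B_{10}$ and let $a\to0$. Put $L=\ln(1/a)$. An event is *negligible* if its probability is $O(a^k)$ for every $k$. Unions of polynomially many uniformly negligible events are discarded without comment. By Markov's inequality this is allowed in conditional estimates too.

Take a smooth radial $\psi$ supported in $B_1$, with $\int\psi=1$ and $0\le\hat\psi\le1$. Let $W$ be white noise of intensity $t^{-3}d^2y\,dt$. The field

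$$h(x)=\int t^\zeta\big[\psi((x-y)/t)-1_{t>10}\,\psi(y/t)\big]\,W(dy,dt)\tag{4}$$

has spectrum proportional to $q^{-2-2\zeta}$. Up to normalization, $h_a$ is obtained by subtracting from $h$ the stationary field of its modes with $q>1/a$.

A *part* of $h$ is obtained by restricting $W$ to a fixed set. Conditioning on a part means conditioning on its noise. The parts with $t>\rho$ and $t\le\rho$ are $h_{>\rho}$ and $h_{<\rho}$. The latter has range of dependence $2\rho$. For a disc $B$, let $X_B$ be the part with $B(y,t)\subset B$, and $Y_B=h-X_B$. These two are independent, and $X_B$ vanishes outside $B$.

Let $[F]$ be the Hölder seminorm of order $\zeta/2$. The layer $t\asymp\rho$ of any part is smooth on the scale $\rho$ and has amplitude $O(\rho^\zeta)$. Summing layers with the standard bounds on Gaussian suprema shows that, on a disc of radius $\rho$, the suprema of

$$\rho^{-\zeta}|h_{<\rho}|,\qquad\rho^{-\zeta}|h-h_\rho|,\qquad\rho^{-\zeta/2}[F],\qquad\rho^{k-\zeta}|\nabla^kF'|\quad(k=1,2)\tag{5}$$

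have uniform Gaussian tails. Here $F$ is any part, and $F'$ is any part to which only $t\ge\rho/2$ contribute on the disc. An example of $F'$ is $Y_{B(z,2\rho)}$ on $B(z,\rho)$. All these quantities may therefore be assumed to be at most $L$.

Shifting $W$ by a square integrable function $w$ adds a function $f$ to $h$. Call $\|w\|$ the *cost*. Any smooth compactly supported $f$ can be added, for any $\rho\le1$, at cost

$$\|w\|\le C\big(\rho^{-1-\zeta}\|f\|_2+\rho^{1-\zeta}\|\Delta f\|_2\big),\tag{6}$$

using only $t\le\rho$ and discs $B(y,t)$ within $2\rho$ of the support of $f$.

To see this, put $\rho_j=2^{-j}\rho$. Let $\Pi_j$ be convolution with the average of $t^{-2}\psi(\cdot/t)$ over $\rho_{j+1}<t\le\rho_j$, with weight $dt/(t\ln2)$. Set $f_0=f$, $f_{j+1}=f_j-\Pi_jf_j$, and $w=t^{-\zeta}f_j(y)/\ln2$ in layer $j$. This layer adds $\Pi_jf_j$ at cost $C\rho_j^{-1-\zeta}\|f_j\|_2$. Fourier transformation gives $\|f_j\|_2\le C\rho_j^2\|\Delta f\|_2$ for $j\ge1$, and summation gives (6).

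In particular, a bump of radius $\rho$ and height $\rho^\zeta$ costs $O(1)$. The Cameron–Martin formula and Hölder's inequality give, for $0<\beta<1$,

$$P(W+w\in A)\le P(A)^{1-\beta}e^{\|w\|^2/2\beta}.\tag{7}$$

Hence, if shifts of bounded cost carry $A$ to $n$ disjoint subsets of $A'$,

$$P(A)\le C_\beta\,[P(A')/n]^{1-\beta}.\tag{8}$$

Two further consequences of (6) will be used. First, $h=h'+sf$, where the Gaussian variable $s$ is independent of $h'$ and has density at most $\|w\|$. Second, $h$ approximates any continuous function on a bounded closed region with positive probability.

Next I need to decouple scales. Let the events $A_j$ depend on height differences in concentric annuli, each separated from the next by a ratio of radii at least $K\ge8$. Then

$$P\Big(\bigcap_jA_j\Big)\le\prod_jP(A_j)^{1/(1+CK^{\zeta-1})}.\tag{9}$$

Indeed, let $\mu,\mu'$ be finite linear combinations of height differences, inside $B_\rho$ and outside $B_1$ respectively, with $\rho\le1/8$. Their covariance is $\langle\mu(Y)\mu'(h)\rangle$, where $Y=Y_{B_1}$. By (5) and (6), $Y-Y(0)$ agrees on $B_\rho$ with a function of cost $C\xi\rho^{1-\zeta}$, where $\xi$ has a Gaussian tail. By Cauchy–Schwarz, $|\mu(Y)|$ is at most this cost times $\langle\mu(h)^2\rangle^{1/2}$.

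Correlation coefficients between annuli $i$ and $j$ are thus at most $CK^{(\zeta-1)|i-j|}$. Theorem 1(i) of [12] states that $\langle\prod f_j\rangle\le\prod\langle f_j^{p}\rangle^{1/p}$ for nonnegative functions of centred jointly Gaussian vectors whose covariance is at most $p$ times its block diagonal part. Finite dimensional approximation now gives (9).

I can now define $D$. For the annulus $r\le|x-z|\le\rho$ put

$$M=\sup_\omega\min_\omega h,\qquad m=\inf_\omega\max_\omega h,\qquad G(z;r,\rho)=M-m,\tag{10}$$

where $\omega$ runs over paths crossing it. Passing to a subannulus can only raise $M$ and lower $m$. Set

$$p(\Lambda)=P\big(G(0;1,\Lambda)>0\big),\qquad\eta=\limsup_{\Lambda\to\infty}\frac{-\ln p(\Lambda)}{\ln\Lambda},\qquad D=2-\zeta-\eta.\tag{11}$$

Approximating the functions $x_1$ and $|x|$ shows that $0<p(\Lambda)<1$. Applying (9) to many annuli of ratio 2 then gives $\eta>0$, which is the bound $D<2-\zeta$.

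For every $\eta'<\eta$,

$$P\big(G(0;1,\Lambda)\ge-2\big)\le C\Lambda^{-\eta'}.\tag{12}$$

To prove this, place $n$ annuli of ratio $\Lambda_0$, separated by ratio $K$, inside one of ratio $\Lambda_1=(K\Lambda_0)^n$. Their values $M_j$ are almost surely distinct, since one can be shifted without changing another. If the large annulus has $G\ge0$, then $m_j\le m\le M\le M_j$, so at most one $G_j$ vanishes. By (9),

$$P\big(G(0;1,\Lambda_1)\ge0\big)\le n\,p(\Lambda_0)^{(n-1)/(1+CK^{\zeta-1})}.$$

Fix $\eta'<\eta''<\eta$. Choosing $K$, $\Lambda_0$ and $n$ suitably large, in this order, makes the right side less than $\Lambda_1^{-\eta''}$. That bound persists with $G\ge-s$, for some $s>0$. The event in (12) implies $G(0;r,\Lambda_1r)\ge-sr^\zeta$ for every subannulus with $r$ above a constant. A second use of (9), with $\Lambda_1\gg K$, proves (12). In particular, the upper limit in (11) is a limit.

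Long contours do exist. With probability bounded below, $h_a$ is within $1/4$ of the function $x_2$ on $[-1,1]^2$. Then, by Sard's theorem,

$$\text{for almost every }|u|<\tfrac12,\text{ a contour of }h_a\text{ at height }u\text{ crosses }[-1,1]^2.\tag{13}$$

Define

$$E(z;r,\rho;u)=\{G(z;r,\rho)\ge-2r^\zeta,\ |h(z)-u|\le r^\zeta\}.\tag{14}$$

Each contour in (13) produces $E(z;r,\frac12;u)$, with $r=aL^{2/\zeta}$, at $1/a$ or more points of $a\mathbb Z^2$. Integrating over $u$ and using (12) gives $1/a\le Ca^{-2}r^{\zeta+\eta'}$. Hence $\eta\le1-\zeta$ and $D\ge1$.

I turn to the upper bound on the length. Its main ingredient is that for any $\delta>0$, small $a$, $a\le r<\rho\le1$ and all $u$,

$$P\big(E(z;r,\rho;u)\,\big|\,Y_{B(z,\rho)}\big)\le a^{-\delta}(r/\rho)^{\eta+\zeta}.\tag{15}$$

Put $\rho'=\rho L^{-1/(1-\zeta)}$. The claim is trivial if $r\ge\rho'/2$. Otherwise let $A'=\{G(z;r,\rho')\ge-2r^\zeta\}$. Two realizations of $Y$ obeying (5) differ on $B(z,\rho')$ by a constant plus a shift of $X$ of bounded cost. Some such realization has $P(A'|Y)\le2P(A')$. By (7), all have $P(A'|Y)\le C_\beta P(A')^{1-\beta}$.

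Now add to $X$ bumps that are constant on $B(z,\rho')$, with heights $0,3r^\zeta,6r^\zeta,\dots$ up to $\rho'^\zeta$. They carry $E$ to disjoint subsets of $A'$. Eqs. (8) and (12) give (15).

Let $Z(u)$ be the set of $z\in B_3$ for which $E(z;a,\frac18;u)$ holds. I claim that, outside a negligible event,

$$Z(u)\text{ is covered by }a^{-D-\epsilon}\text{ squares of side }a,\text{ for all }u.\tag{16}$$

Fix $n$, put $r_j=a^{j/n}$, and take $u\in a^\zeta\mathbb Z$ with $|u|\le L$. Call all points of $r_1\mathbb Z^2\cap B_4$ alive. For $2\le j\le n$, a point $z\in r_j\mathbb Z^2$ is a candidate if it is within $2r_{j-1}$ of a live point of generation $j-1$. A candidate is alive if $E(z;r_jL^{2/\zeta},r_{j-1};u)$ holds with $h_{>r_j}$ in place of $h$. By (5), the lattice points nearest to a point of $Z(u')$, where $|u'-u|\le a^\zeta$, are alive in every generation.

Condition on $h_{>r_{j-1}}$, which determines the candidates. A live candidate satisfies $E(z;r_jL^{3/\zeta},r_{j-1};u)$ for $h$ itself. By (15), each is therefore alive with probability at most $a^{-\delta+(2-D)/n}$. The candidates split into $Ca^{-2/n}$ classes, with independence inside each class. Chernoff's bound shows that the numbers $N_j$ of live points obey

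$$N_j\le Ca^{-\delta-D/n}N_{j-1}+CL^2a^{-2/n}$$

outside a negligible event. Thus $N_n\le CL^2a^{-D-2/n-n\delta}$. Taking $n$ large and then $\delta$ small proves (16).

The lower bound is harder, because every contour must be shown to be long. Define an *$a$-path at height $u$* to be a path on which $|h-u|\le a^\zeta$. Let $N(\Gamma)$ be the largest number of points on $\Gamma$ at mutual distances at least $a$. I will show that, outside a negligible event,

$$N(\Gamma)\ge a^{-D+\epsilon}\quad\text{for all }a\text{-paths }\Gamma\subset B_3\text{ of diameter}\ge\tfrac14.\tag{17}$$

The plan is to find a local configuration containing a long interface, and to show that an $a$-path has many independent chances of being forced through one. Fix $0<\delta\ll\gamma\ll\epsilon$ and put

$$r=a^\gamma,\qquad b=a/r,\qquad\theta=b^{4\delta}.\tag{18}$$

Constants $C$ in exponents will not depend on $\delta$ or $\gamma$.

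The first step is to exclude long shallow ridges. Let $U$ be a fixed closed disc, annulus or rectangle, $\Sigma$ one of its boundary circles or sides, and $F=\pm(h-u)$. A *cluster* is a component of $\{F>0\}\cap U$. It is *large* if its diameter is at least $1/10$. Call $F$ *regular* if there are at most $\theta^{-1/2}$ large clusters, and each large cluster meeting $\Sigma$ contains a point of $\Sigma$ with $F>\theta$. Then, uniformly in $u$,

$$P(F\text{ is not regular}\mid h_{>1})\le\theta^{1/2}.\tag{19}$$

To prove this, fix $x\in U$ and $k$ circles around it, with radii increasing to $1/30$. Write $F=F'+\sum s_i\phi_i$, where $\phi_i\ge0$ equals 1 on circle $i$ and vanishes away from it. By (6) the shifts can be given disjoint supports. The $s_i$ are then independent of each other and of $F'$, with bounded densities.

Let $A_i$ be the event that the cluster of $x$, computed within circle $i$, reaches that circle and has $F\le s$ wherever it does so. This event does not depend on $s_{i+1},\dots,s_k$. Raising $s_i$ by $s$ preserves the connection and lifts its endpoint above $s$. Hence the values of $s_i$ realizing $A_i$ lie in an interval of length $s$. Successive integration gives

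$$P(x\text{ lies in a large cluster of maximal height}\le s\mid h_{>1})\le C_ks^k.\tag{20}$$

Put $s_0=\theta^{\zeta/17}$. Since $[F]\le CL$, a cluster with maximum in $(s/2,s]$, where $s\le s_0$, contains a point of a fixed net of mesh $s^{4/\zeta}$. Sum (20) over that net and over $s=2^{-j}s_0$. Outside a negligible event, every large cluster then rises above $s_0$, and so contains one of $C\theta^{-8/17}$ fixed points.

For each such point, the same argument with a shift constant on $U$ shows that its cluster meets $\Sigma$, but only at heights at most $\theta$, with probability at most $C\theta$. This proves (19).

The second step produces the local configuration. Say that $F$ has a *seed* if $\overline B_1$ contains path connected sets $I^\pm\subset\{\pm F>3b^\zeta\}$ with two properties. They contain points $y^\pm\in\partial B_1$ where $\pm F>\theta$. They are also joined to each other by at least $b^{-D+8\delta}$ line segments at mutual distances exceeding $b$. I claim that, for some $u$,

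$$P(h-u\text{ has a seed})\ge b^\delta/2.\tag{21}$$

Put $\rho=b^{1-\delta}$ and take $z\in b\mathbb Z^2\cap B_{1/2}$. The event $G(z;b,2)>0$ has probability $b^{\eta+o(1)}$. On it,

$$M(z;\rho,2)\ge M(z;b,2)>m(z;b,2)\ge h(z)-Lb^\zeta.$$

Suppose also that $M(z;\rho,2)\le h(z)+Lb^\zeta$. Then $G(z;\rho,2)>0$, and $E(z;bL^{1/\zeta},\rho;v)$ holds with $v=M(z;\rho,2)$. Both $v$ and $G(z;\rho,2)$ are determined by $Y_{B(z,\rho)}$. By (15), this possibility has probability at most $b^{\eta+\delta\zeta-o(1)}$. The same reasoning applies to $m$. Thus, with probability $b^{\eta+o(1)}$,

$$G(z;b,2)>0,\qquad M(z;\rho,2)>h(z)+Lb^\zeta,\qquad m(z;\rho,2)<h(z)-Lb^\zeta.\tag{22}$$

Let $n(u)$ count the points obeying (22) and $|h(z)-u|\le b^\zeta$. Then $\int\langle n(u)\rangle du\ge b^{-D+o(1)}$. Heights $|u|>L$ contribute negligibly, so $\langle n(u)\rangle\ge b^{-D+o(1)}$ for some $u$. On the other hand, (16) with $b$ in place of $a$ gives $n(u)\le b^{-D-\delta/2}$ outside a negligible event. Therefore $n(u)\ge b^{-D+\delta}$ with probability at least $b^\delta$.

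Each counted point is within $\rho$ of a large cluster of each of the fields $\pm(h-u)-3b^\zeta$ in $\overline B_1$, and these clusters reach $\partial B_1$. By (19), both fields are regular except with probability $O(b^{2\delta})$. One pair of clusters then serves at least $b^{-D+5\delta}$ points. Among these, at least $cb^{-D+7\delta}$ are mutually $3\rho$ apart. This gives the required segments and proves (21).

The third step attaches a seed to a given environment. Let $J=\lceil(4/\zeta)\log_2(1/\theta)\rceil$. For functions on $\overline B_4$ put

$$\Xi(F)^2=\sup_x\sum_{j=-3}^{J}4^{j\zeta}\big(\mathrm{osc}_{B(x,2^{-j})}F\big)^2.$$

For any part $F$ of $h$,

$$P\big(\Xi(F)>C\sqrt J+s\big)\le e^{-cs^2}.\tag{23}$$

Indeed, for fixed $x$ the sum has mean $O(J)$ by (5). A shift of norm $n_i$ in the layer $t\asymp2^{-i}$ changes $2^{j\zeta}\mathrm{osc}$ by at most $Cn_i2^{-\min(\zeta,1-\zeta)|i-j|}$. The square root of the sum is therefore a Lipschitz function of the noise, uniformly in $J$. Gaussian concentration and a union bound over $C4^J$ centres give (23).

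Call $Y$ *tame* if $[Y]\le L$, $\Xi(Y)\le C_0\sqrt J$, and its first two derivatives on $B_2$ are at most $C_0\sqrt J$. For large $C_0$, independent of $\delta$, any part of $Y_{B_4}$ is tame except with probability $b^{2\delta}$. The same holds for $X=X_{B_4}$ if the derivative condition is omitted.

Now let $Y$ be any fixed tame function with $|Y|\le1$ somewhere, and with $\pm Y(x^\pm)>\theta/2$ at two points $x^\pm\in\partial B_4$. *Success* means that $X+Y$ has a seed whose sets $I^\pm$ are joined to $x^\pm$ by paths in $\overline B_4$ on which $\pm(X+Y)>0$. Then

$$P(\text{success})\ge b^{C\delta}.\tag{24}$$

By (21), there is a fixed tame $Y_0$ such that, with probability at least $b^\delta/4$, $X+Y_0$ has a seed and $X$ obeys the bounds just stated. On this event $X+Y_0$ has a zero, while $X$ vanishes on $\partial B_4$, so $|Y_0|\le C\sqrt J$. Let $f_0$ equal $Y_0-Y$ on $B_1$ and be cut off smoothly inside $B_2$. It costs $C\sqrt J$. The field $F=X+Y+f_0$ has a seed and equals $Y$ on $\partial B_4$.

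Move $x^\pm,y^\pm$ along their circles to the nearest points of nets of mesh $2^{-J}$. The Hölder bound keeps the sign of $F$ within distance $C2^{-J}$ of each point, because $2^{-J\zeta/2}\le\theta^2$.

Join $y^\pm$ to $x^\pm$ by curves with polar angles $\varphi^\pm(|x|)$, chosen as follows. At both ends take $0\le\varphi^-<2\pi$ and $0<\varphi^+-\varphi^-<2\pi$. At radius $5/2$ take $\varphi^-=0$ and $\varphi^+=\pi$. Interpolate linearly. A point of either curve at distance $d$ from the boundary of the annulus is then within $Cd$ of an endpoint, and at least $cd$ from the other curve.

On the portions with $2^{-j}\le d\le2^{1-j}$, $0\le j\le J$, the bound on $\Xi$ gives $\pm F>-n_j2^{-j\zeta}$, for positive integers with $\sum n_j^2\le CJ$. Correct the sign on each portion by boundedly many bumps of radius $c2^{-j}$ and height $\pm n_j2^{-j\zeta}$. These touch neither the other curve nor the two circles. Their shifts act on $X$ and have boundedly overlapping supports, so the total cost is $C\sqrt J$.

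The corrected field is a success. There are at most $e^{CJ}$ choices of net points and integers. One fixed shift therefore produces success with probability at least $b^\delta e^{-CJ}$, and (7) gives (24).

The fourth step supplies many attempts. Let $Q=[-1,1]\times[-4,4]$. Consider $a$-paths at height $u$ that cross $Q$ from left to right within $|x_2|\le3$. I claim that for some $\kappa>0$, uniformly in $u$,

$$P\big(\text{some such path has }N(\Gamma)<a^{-D+\epsilon}\mid h_{>1}\big)\le a^\kappa.\tag{25}$$

A *hole* is a disc $B=B(z,4r)$ with $z\in r\mathbb Z^2$ and $B(z,5r)\subset Q$. Near it, measure lengths in units of $r$ and heights in units of $r^\zeta$. Call it *good* if $Y_B$ is tame and both fields $\pm(h-u)+2a^\zeta$ are regular in the collar $4r\le|x-z|\le5r$, with $\Sigma=\partial B$. The holes split into 121 families, each having disjoint discs $B(z,5r)$. Within a family, goodness is independent of all the fields $X_B$.

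Every crossing path meets many good holes. To see this, put $r'=rb^{-\delta/2}$ and condition on $h_{>r'}$. Its rescaled derivatives tend to zero by (5). By (19), (5) and (23), a hole is then bad with probability $O(b^{2\delta})$. A square of side $r'$ meets a bad hole with probability $O(b^\delta)$, and these events have bounded range of dependence.

There are at most $Cr'^{-2}8^n$ self avoiding chains of $n$ neighbouring squares. The probability that half the squares of a given chain meet bad holes is at most $2^n(Cb^\delta)^{cn}$. Take $n\asymp1/r'$. Outside a negligible event, every crossing meets at least $c/r'$ good holes, and hence at least $r^{-1/4}$ good holes of one family.

Let $\mathcal T=Q\cap\{|h-u|<2a^\zeta\}$. By the Hölder bound, each crossing $a$-path is connected in $\mathcal T$ to a point $x_0$ of a fixed net of mesh $a^3$ on the left side. Fix $x_0$ and a family, and reveal all the noise except that of the family's fields $X_B$. Explore the component of $x_0$ in $\mathcal T$ outside the unrevealed holes. Whenever it touches such holes, reveal one of them, chosen by a fixed rule. Eventually every hole of the family met by the full component is revealed.

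Let $V^\pm$ be the clusters of $\pm(h-u)+2a^\zeta$ in $Q$ containing $x_0$. When a good hole is about to be revealed, a path in $\mathcal T$ from $x_0$ has crossed its collar. Regularity gives points $x^\pm\in V^\pm\cap\partial B$ at which $\pm(h-u)>\theta r^\zeta/2$. The field $X_B$ is independent of the past. By (24), with conditional probability at least $b^{C\delta}$, the hole contains a rescaled seed with $I^\pm\subset V^\pm$.

Since $\delta\ll\gamma$, it is negligible that $r^{-1/4}$ successive attempts fail. Taking a union over $x_0$ and the families, every crossing $a$-path $\Gamma$ has a seed attached to its clusters $V^\pm$.

It remains to show that $\Gamma$ passes through this seed. For two points of $Q$, consider the threshold $\sup\min h$ over paths joining them in $Q$. A shift constant on $Q$ shows that it is within $2a^\zeta$ of $u$ with probability at most $Ca^\zeta$. The same holds for $\inf\max h$. Exclude these events for all pairs in a net of mesh $r^3$. Also require $\pm(h-u)+2a^\zeta$ to be regular in $Q$, with $\Sigma$ either vertical side. The excluded probability is $O(r^{-12}a^\zeta+b^{2\delta})$, a positive power of $a$.

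Now $V^+$ contains points with $h-u>\theta r^\zeta/2$ on both vertical sides and in $I^+$. Each is joined to a nearby net point within $\{h>u+2a^\zeta\}$. By the condition on thresholds, all three lie in one component $V_*^+$ of $Q\cap\{h>u+2a^\zeta\}$. Thus $V_*^+$ crosses $Q$ and contains $I^+$. Define $V_*^-$ likewise.

Choose simple crossings in $V_*^+$, $V_*^-$ and $\Gamma$. They are disjoint, so the middle one separates the other two in $Q$. It cannot be the one in $V_*^+$, because the other two lie in the connected set $V^-$, which avoids $V_*^+$. By symmetry it cannot be the one in $V_*^-$. Hence $\Gamma$ separates $I^+$ from $I^-$, and meets every segment of the seed. These segments are more than $rb=a$ apart, so $N(\Gamma)\ge b^{-D+8\delta}\ge a^{-D+\epsilon}$. This proves (25).

Finally, put $\sigma=a^\beta$ with $\beta$ small. A path of diameter at least $1/4$ contains $k$ points at mutual distances at least $1/(4k)$. Near each, it makes a crossing of the above kind in a horizontal or vertical copy of $\sigma Q$ centred on $\sigma\mathbb Z^2$. Given $h_{>\sigma}$, these $k$ rectangles are independent. By (25) and scaling, the probability that some such $a$-path at height $u$ has $N(\Gamma)<(a/\sigma)^{-D+\epsilon}$ is at most

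$$\big[C\sigma^{-2}(a/\sigma)^\kappa\big]^k\le a^{k\kappa/2},$$

up to a negligible term. Here $k$ is arbitrary. A union over $u\in a^\zeta\mathbb Z$, $|u|\le L$, with $a$ changed by a constant factor and $\epsilon$ renamed, proves (17).

I now return to the smooth surface. By (5), a contour of $h_a$ is an $aL^{1/\zeta}$-path, so (17) bounds its length below. Every point of an $a$-path of diameter at least $1/4$ in $B_3$ belongs to $Z(u)$. Thus (16) bounds the number of squares that the contour visits.

The length inside one square is also controlled. By Rolle's theorem, any level set of $h_1$ has length at most $2+\int n_1+\int n_2$ in a unit square. Here $n_1,n_2$ count the zeros of $\partial_1h_1$ on horizontal segments and of $\partial_2h_1$ on vertical segments. Since $h_1$ is entire, Jensen's formula gives

$$n_1(y)\le\log_2\frac{\max_{|z|=2}|\partial_1h_1(z,y)|}{|\partial_1h_1(0,y)|},$$

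which has moments of all orders. The same is true of $n_2$.

Consequently, outside a negligible event, all contour arcs of $h_a$ in $B_3$ of diameter at least $1/4$ obey

$$a^{1-D+\epsilon}\le S\le a^{1-D-\epsilon}.\tag{26}$$

Scaling, and a union over positions and dyadic diameters $d\ge R^{\epsilon/4}$, give (2). For smaller $d$, use $S\ge d$ and the bound for one square.

To complete (A), I must show that $D>1$. Fix a large integer $\lambda$ and put $\rho_j=\lambda^{-j}$. Let $A_j(z)$ be the event that the annulus $\rho_j/8\le|x-z|\le\rho_j/4$ is crossed by a path lying in a strip of width $4\rho_j/\sqrt\lambda$, on which $h$ oscillates by at most $\lambda^{-\zeta/8}\rho_j^\zeta$.

Rescale to $\rho_j=1$. By (5), the event $[h]>\lambda^{\zeta/8}$ has probability smaller than any power of $1/\lambda$. Otherwise, $A_j(z)$ forces $h$ to oscillate by at most $C\lambda^{-\zeta/8}$ on one of $C\lambda^4$ fixed segments of length at least $1/10$. The differences between $k+1$ equally spaced heights on such a segment have bounded joint density. Hence $P(A_j)\le C_k\lambda^{4-k\zeta/8}\le\lambda^{-12}$ for suitable $k$ and large $\lambda$.

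By (9), half or more of $A_0(z),\dots,A_{n-1}(z)$ occur with probability at most $2^n\lambda^{-3n}$. With probability tending to one, this happens for no $z\in\rho_n\mathbb Z^2\cap B_3$.

Take $\rho_n\asymp\sqrt a$ and a contour from (13). A piece of generation $j$ is an arc stopped on first reaching distance $\rho_j$ from its start. Begin with a piece of generation 0, and cut each piece successively into pieces of the next generation, discarding the remainder. Each piece has at least $\lambda$ children.

If a piece has exactly $\lambda$ children, the distances from any of its points to its two ends sum to at most $(1+3/\lambda)\rho_j$. It then lies in a strip of width $4\rho_j/\sqrt\lambda$, and $A_j(z)$ holds for every lattice point $z$ within $\rho_n$ of it. Along each line of descent, at least half the pieces therefore have $\lambda+1$ or more children.

A uniformly random descent thus reaches any given piece of generation $n$ with probability at most $[\lambda(\lambda+1)]^{-n/2}$. Counting these pieces gives $S\ge(1+1/\lambda)^{n/2}\ge a^{-c}$, with $c>0$. Comparison with (26) proves $D>1$.

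Statement (B) follows from (A). By Sard's theorem and stationarity of increments, the contour through the origin is almost surely a smooth curve. If $\ell>S$, its initial arc of length $S$ has diameter between $S^{\nu-\epsilon}$ and $S^{\nu+\epsilon}$, except with probability $O(S^{-k})$. Write $G_1$ for (10) evaluated on $h_1$. By (5) and (12),

$$P(\ell>S)\le P\big(G_1(0;1,\tfrac12S^{\nu-\epsilon})\ge-C\big)+O(S^{-k})\le S^{-\eta\nu+O(\epsilon)}.\tag{27}$$

Conversely, put $R=S^{\nu+\epsilon}$. By (13), with probability bounded below, a square of side $2R$ is crossed at a set of heights of measure $R^\zeta$. By (A), each crossing arc has length at most $S^{1+3\epsilon}$, and its subarcs of length $S$ have diameter at most $R/4$.

For any $0\le s<S$, the points at arc lengths $s,s+S,s+2S,\dots$ therefore span a distance at least $R$. Some consecutive pair is at least $S^{\nu-2\epsilon}$ apart. As $s$ varies, the first points of such pairs fill a length at least $S$. Since $|\nabla h_1|\le\ln S$ in the square with probability tending to one, the coarea formula and stationarity give

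$$P\big(\ell>S,\ |\Delta r(S)|\ge S^{\nu-2\epsilon}\big)\ge\frac{cR^\zeta S}{R^2\ln S}\ge S^{-\eta\nu-2\epsilon}.\tag{28}$$

As $-\eta\nu=1-(2-\zeta)\nu$, eqs. (27), (28) and the bound on the diameter prove (3).

For the travel time, the same gradient bound gives $T(S)\ge S/\ln S$, except with probability $O(S^{-k})$. If $T(S)>S^{1+\delta}$, the speed is below $2S^{-\delta}$ for half of the time up to $S^{1+\delta}$. The flow preserves area and $\ell$, so the environment seen by the particle is stationary. Hence

$$P\big(T(S)>S^{1+\delta},\ \ell>S\big)\le2P\big(|\nabla h_1(0)|<2S^{-\delta},\ \ell>S\big).$$

Take a Schwartz function $\phi$ with spectrum in $q<1$ and $\partial_1\phi(0)=1$. The shifts $s\phi$ of $h_1$, $0\le s\le1$, have bounded cost and change $G_1$ by a bounded amount. Using values of $s$ spaced by $5S^{-\delta}$ in (8), together with (27), bounds the right side by $S^{-\eta\nu-\delta+o(1)}$. This is $o(P(\ell>S))$, which completes (B).

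For (C), take the Weierstrass type surface

$$g(x)=\sum_{k\ge0}\lambda^{k\zeta}\xi_k\big[\cos(\lambda^{-k}e_k\cdot x+\varphi_k)-\cos\varphi_k\big].\tag{29}$$

The vectors $e_k$ alternate between the two coordinate directions. The amplitudes $\xi_k$ are standard Rayleigh variables, the phases are uniform, and all are independent. Then $g=g_1(x_1)+g_2(x_2)$ is Gaussian, and summing geometric series gives the stated height correlation.

Call $k$ *typical* if $\xi_k\ge1/K$ and $\xi_j\le K2^{|j-k|}$ for all $j$. By the ergodic theorem, typical indices have lower density arbitrarily close to 1 when $K$ is large. Take $\lambda$ much larger still. A *$k$-arc* is a contour arc whose projection on $e_k$ has length at least $2\pi\lambda^k$.

If $k$ is typical, the function $g_i$ containing mode $k$ varies by at least $\lambda^{k\zeta}/K$ along a $k$-arc. The other function must compensate. Its modes below $k$ vary by at most $CK\lambda^{(k-1)\zeta}$, and its modes above $k$ have total slope at most $CK\lambda^{(k+1)(\zeta-1)}$. The projection on $e_{k-1}$ therefore has length at least $cK^{-2}\lambda^{k+1-\zeta}$. So the arc contains $cK^{-2}\lambda^{2-\zeta}$ non overlapping $(k-1)$-arcs. If $k$ is not typical, simply regard it as a $(k-2)$-arc.

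An arc of diameter $d$ is an $n$-arc for some $n=\log_\lambda d-O(1)$. Iteration gives $S\ge d^{2-\zeta-\epsilon}$ for large $d$, provided $K$ and then $\lambda$ were chosen large enough. Arbitrarily large arcs exist, since each typical mode dominates the height differences on a square of side $2\pi\lambda^k$. This proves (C).

For $\epsilon<(1-\zeta)/2$, end to end distances on (29) grow with an exponent strictly below $2/(3-\zeta)$. The Kondev–Henley value was found numerically for nearly isotropic Weierstrass surfaces with a small frequency ratio [13], but it cannot extend to all Gaussian surfaces of given roughness. At $\zeta=1/2$, Pete's length exponent $(1+\sqrt{17})/4$ for additive random walks [6] already pointed in this direction.

The surface (29) is anisotropic and only discretely scale invariant, so it does not decide the value of $\nu$ for (1). For (1), what is established is that $\nu$ exists and equals $1/(2-\zeta-\eta)$, with $\eta$ the limit (11) and $0<\eta<1-\zeta$. The predictions of [1] and of [2,4] are thereby equivalent to $\eta=4(1-\zeta)/7$ and $\eta=(1-\zeta)/2$ respectively. The evaluation of $\eta$, and the end points $\zeta=0$ and $\zeta=1$, are not treated here.
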